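\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{rem*}{Remark}
\DeclareMathOperator{\len}{len}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Grw}{G^{\mathrm{rw}}}
\newcommand{\Gs}{G^{\mathrm{saw}}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{Lace expansion without deconvolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the critical Green's function of weakly self-avoiding walk in $d>4$ is at most twice that of simple random walk. Earlier lace-expansion proofs solve a convolution equation. We turn the equation into an inequality, using that the Green's function is positive, and then nothing has to be solved. The equation itself is derived in full, without laces or diagrams.
\end{abstract}

\maketitle

\section{Introduction}

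The lace expansion of Brydges and Spencer \cite{BS85} gives a convolution equation for the Green's function of weakly self-avoiding walk (WSAW). To read off the decay $|x|^{2-d}$ from such an equation is a deconvolution problem, and this has been the delicate part of the subject. It was first solved by Hara, van der Hofstad and Slade \cite{HHS03} and by Hara \cite{H08}, with intricate Fourier analysis. Bolthausen, van der Hofstad and Kozma \cite{BHK18}, whose theorem we reprove, used inversion in a Banach algebra and an Edgeworth expansion of the random walk Green's function. The simplest argument we know is that of Slade \cite{S22}, extended by Liu and Slade \cite{LS23}. It takes the expansion and its diagrammatic bounds as given, and estimates derivatives of order $d-2$ of a Fourier transform. There are also longer arguments which avoid the expansion. Duminil-Copin and Panis \cite{DP24} obtain the bound $C|x|^{2-d}$ with an unspecified constant, and Duminil-Copin, Markar, Panis and Slade \cite{DMPS26} obtain $C|x|^{2-d+\varepsilon}$ for a large class of models.

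The proofs in \cite{HHS03,BHK18,S22} all compare the subcritical WSAW with a killed random walk. The killing rate is tuned so that a mass term cancels, and the estimates must then be uniform in that rate. Our observation is that the mass term need not be cancelled, because \emph{it has a sign}. We compare directly with the critical random walk and throw the term away. This is a form of the maximum principle. It removes the killed walk, its tuning and the inversion, whether by Fourier transform or by Banach algebra. From outside we use only two textbook facts about simple random walk.

The rest is a shortened form of known ideas. The bootstrap is due to Slade \cite{S87}, and we use it as in \cite{BHK18}. Our identity \eqref{eq:main} is a variant of one in \cite{HHS03}. We derive the expansion by inclusion--exclusion, as in \cite[Chapter 5]{MS93}, and arrange it as a geometric series for one kernel on paths, so that a single induction replaces the diagrams. Green's functions in the presence of an earlier piece of path appear in \cite{BHH21}, and the lace expansion for percolation is presented as a geometric series in \cite{BH26}. Liu \cite{L25} uses positivity in a different way for long-range models, where the two-point function is itself a multiple of a random walk Green's function.

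\section{Definitions and statement of the theorem}

Fix $\beta\in[0,1)$ and $\lambda\ge0$. A nearest-neighbour path $\gamma$ in $\Z^d$ with $\len(\gamma)$ steps has weight
\[
w(\gamma)=\lambda^{\len(\gamma)}(1-\beta)^{|\{s<t\,:\,\gamma(s)=\gamma(t)\}|}.
\]
The Green's function, the susceptibility and the critical point are
\[
\Gs_\lambda(x)=\sum_{\gamma:0\to x}w(\gamma),\qquad
\chi(\lambda)=\sum_x\Gs_\lambda(x),\qquad
\lambda_c=\sup\{\lambda:\chi(\lambda)<\infty\}.
\]
We have $\frac1{2d}\le\lambda_c\le\frac1d$: there are $(2d)^n$ paths of length $n$ from $0$, and the $d^n$ of them which step only in positive directions do not intersect themselves. Let $p$ be the uniform distribution on the neighbours of $0$, and let $\Grw=\sum_{n\ge0}p^{*n}$ be the Green's function of simple random walk. Thus $(\delta_0-p)*\Grw=\delta_0$, where $\delta_y$ is the indicator of $y$.

\begin{thm*}[\cite{BHK18}]
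For every $d>4$ there is a $\beta_0>0$ such that, for all $\beta<\beta_0$,
\[
\Gs_{\lambda_c}(x)\le2\Grw(x)\qquad\forall x\in\Z^d.
\]
\end{thm*}

\begin{rem*}
The same argument shows that $\Gs_{\lambda_c}/\Grw$ is $1+O(\beta)$ uniformly in $x$, and that it has a limit as $|x|\to\infty$. Both facts are proved in the remarks at the end.
\end{rem*}

\section{Proof}

Let $|x|$ be the $\ell^1$ norm, and put
\[
\br x=1+|x|,\qquad g(x)=\br x^{2-d},\qquad h(x)=\br x^{-d-1}.
\]
Constants $c,C,C_0,\dots$ are positive and depend only on $d$. Let $\Sigma$ be the group generated by permutations and sign changes of the coordinates, and call a function \emph{symmetric} if it is invariant under $\Sigma$. Write $\nabla_iu(x)=u(x+e_i)-u(x)$, and call $u$ \emph{harmonic} at $x$ if $(p*u)(x)=u(x)$. The two facts we quote are \cite[Theorems 4.3.1 and 6.3.8]{LL10}:
\begin{itemize}
\item[(A)] For $d>2$, $\Grw(x)$ is asymptotic to a positive multiple of $\|x\|_2^{2-d}$ as $|x|\to\infty$. In particular $cg\le\Grw\le Cg$.
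\item[(B)] If $u$ is harmonic at all points within distance $R\ge1$ of $x$, then $|\nabla_iu(x)|\le CR^{-1}\max_{|y-x|\le R+1}|u(y)|$.
\end{itemize}
We also need a familiar convolution bound (cf.\ \cite[Proposition 1.7]{HHS03}):
\begin{equation}\label{eq:conv}
\sum_y\br y^{-a}\br{x-y}^{-b}\le C_{a,b}\br x^{-b}\qquad(a>d,\ 0\le b\le a).
\end{equation}
To see it, let $r\le R$ be the two numbers $\br y$ and $\br{x-y}$. Then $R\ge\br x/2$, so the summand is at most $r^{-a}R^{-b}\le2^b\br x^{-b}(\br y^{-a}+\br{x-y}^{-a})$. In particular $h*g\le Cg$, and for $d>4$ also $g^2*g^2\le Cg^2$.

\begin{lem}[Expansion]\label{lem:exp}
Let $d>4$. There is a $\beta_1=\beta_1(d)>0$ with the following property. If $\beta<\beta_1$, $\lambda<\lambda_c$, and $G=\Gs_\lambda$ satisfies $G\le3\Grw$, then
\[
G=\delta_0+(2d\lambda\,p+\Pi)*G
\]
for some symmetric $\Pi$ with $|\Pi|\le C\beta g^3$.
\end{lem}

\begin{lem}[Comparison]\label{lem:comp}
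Let $d>2$. Let $G$ be summable, with $0\le G\le3\Grw$ and
\[
G=\delta_0+(tp+\Pi)*G,
\]
where $t\in\mathbb R$, $\Pi$ is symmetric and $|\Pi(x)|\le\varepsilon\br x^{-d-4}$. Then $G\le(1+C\varepsilon)\Grw$.
\end{lem}

The theorem follows from these two lemmas by the usual bootstrap.

\begin{proof}[Proof of the theorem given Lemmas \ref{lem:exp} and \ref{lem:comp}]
Let
\[
f(\lambda)=\sup_x\Gs_\lambda(x)/\Grw(x),
\]
and write $\chi(\lambda)=\sum_nc_n\lambda^n$. An $n$-step path from $0$ ends within distance $n$ of $0$. So, by (A), the coefficient of $\lambda^n$ in $\Gs_\lambda/\Grw$ has supremum norm at most $C(1+n)^{d-2}c_n$. This power series therefore converges in $\ell^\infty(\Z^d)$ for $\lambda<\lambda_c$, and $f$ is finite and continuous on $[0,\lambda_c)$. Also $f(0)\le1$.

Suppose that $\beta<\beta_1$, $\lambda<\lambda_c$ and $f(\lambda)\le3$. Since $3(d-2)\ge d+4$ for $d\ge5$, Lemma \ref{lem:exp} allows us to apply Lemma \ref{lem:comp} with $\varepsilon=C\beta$. This gives $f(\lambda)\le1+C_1\beta$. For $\beta<\beta_0:=\min(\beta_1,1/C_1)$, the continuous function $f$ thus takes no value in $(2,3]$, and so $f\le2$ on $[0,\lambda_c)$. Monotone convergence as $\lambda\uparrow\lambda_c$ gives the theorem.
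\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:exp}]
Denote the endpoint of a path $\omega$ by $\bar\omega$, and let $\ell_\omega(u)$ be the number of times $0\le s<\len(\omega)$ with $\omega(s)=u$. If $\gamma$ starts at $\bar\omega$, the concatenation $\omega\gamma$ has weight
\begin{equation}\label{eq:concat}
w(\omega\gamma)=w(\omega)w(\gamma)Q(\omega,\gamma),\qquad
Q(\omega,\gamma)=\prod_{t=1}^{\len(\gamma)}(1-\beta)^{\ell_\omega(\gamma(t))}\le1.
\end{equation}
Cutting a path at a visit to $v$ therefore gives
\begin{equation}\label{eq:cut}
\sum_{\eta:y\to u}w(\eta)\ell_\eta(v)\le G(v-y)G(u-v).
\end{equation}
Define the Green's function of a walk with past $\omega$ by
\[
G^\omega(x)=\sum_{\gamma:\bar\omega\to x}w(\gamma)Q(\omega,\gamma),
\qquad\text{so that}\qquad 0\le G^\omega\le\delta_{\bar\omega}*G.
\]
Splitting off the first step, we get
\begin{equation}\label{eq:first}
G=\delta_0+\lambda\sum_{|e|=1}G^{(0,e)}.
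\end{equation}

\smallskip\noindent\emph{Forgetting the past.}
Let $\eta$ start at $\bar\omega$ and have at least one step, and let $\eta^-$ be $\eta$ without its last step. Put
\[
T(\omega,\eta)=w(\eta)\big[Q(\omega,\eta^-)-Q(\omega,\eta)\big],
\]
and put $T(\omega,\eta)=0$ for all other $\eta$. Since $1-(1-\beta)^k\le\beta k$,
\begin{equation}\label{eq:T}
0\le T(\omega,\eta)\le\beta\,\ell_\omega(\bar\eta)\,w(\eta).
\end{equation}
By telescoping, $1-Q(\omega,\gamma)$ is the sum of $Q(\omega,\eta^-)-Q(\omega,\eta)$ over all decompositions $\gamma=\eta\gamma'$ with $\len(\eta)\ge1$. Multiply this by $w(\gamma)=w(\eta)w(\gamma')Q(\eta,\gamma')$ and sum over $\gamma:\bar\omega\to x$. All terms are non-negative, and we obtain
\begin{equation}\label{eq:rec}
G^\omega=\delta_{\bar\omega}*G-\sum_\eta T(\omega,\eta)G^\eta.
\end{equation}
To iterate this identity, define non-negative functions on $\Z^d$ by
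\[
\pi_0^\omega=\delta_{\bar\omega},\qquad
\pi_{N+1}^\omega=\sum_\eta T(\omega,\eta)\pi_N^\eta.
\]

\smallskip\noindent\emph{Bounding the iterates.}
We claim that, for all $\omega$, all $z$ and all $N\ge1$,
\begin{equation}\label{eq:claim}
\pi_N^\omega(z)\le(C_0\beta)^Ng(z-\bar\omega)\sum_u\ell_\omega(u)g(z-u)^2.
\end{equation}
By hypothesis and (A) we have $G\le Cg$. For $N=1$, \eqref{eq:T} gives $\pi_1^\omega(z)\le\beta\ell_\omega(z)G(z-\bar\omega)$, and the term $u=z$ in \eqref{eq:claim} already dominates this if $C_0$ is large enough. Now assume \eqref{eq:claim} for $N$, and write $y=\bar\omega$. By \eqref{eq:T} and then \eqref{eq:cut},
\begin{align*}
\pi_{N+1}^\omega(z)
&\le\beta(C_0\beta)^N\sum_u\ell_\omega(u)g(z-u)\sum_{\eta:y\to u}w(\eta)\sum_v\ell_\eta(v)g(z-v)^2\\
&\le\beta(C_0\beta)^N\sum_u\ell_\omega(u)g(z-u)\sum_vG(v-y)G(u-v)g(z-v)^2.
\end{align*}
By Cauchy--Schwarz (as in \cite[Lemma 3]{BHK18}) and \eqref{eq:conv}, the last sum over $v$ is at most
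\[
C\sqrt{(g^2*g^2)(z-y)\,(g^2*g^2)(z-u)}\le C'g(z-y)g(z-u).
\]
The constant $C'$ does not depend on $C_0$, so taking $C_0\ge C'$ closes the induction.

\smallskip\noindent\emph{Summing the series.}
Let $\beta_1=1/(2C_0)$. Applying \eqref{eq:rec} $N$ times, and using $0\le G^\eta\le\pi_0^\eta*G$ in the remainder, we find
\[
\Big|G^\omega-\sum_{n<N}(-1)^n\pi_n^\omega*G\Big|\le\pi_N^\omega*G\le2^{-N}\len(\omega)\chi(\lambda).
\]
Here the last inequality is from \eqref{eq:claim}, which shows in the same way that all sums involved converge absolutely. Let $N\to\infty$ and substitute in \eqref{eq:first}. The terms with $n=0$ give $2d\lambda\,p*G$, and the others give $\Pi*G$ with
\[
\Pi=\lambda\sum_{|e|=1}\sum_{n\ge1}(-1)^n\pi_n^{(0,e)}.
\]
This function is symmetric because $T(\sigma\omega,\sigma\eta)=T(\omega,\eta)$ for $\sigma\in\Sigma$. Finally $\ell_{(0,e)}=\delta_0$, so \eqref{eq:claim} reads $\pi_n^{(0,e)}(z)\le(C_0\beta)^ng(z-e)g(z)^2$. Summing over $n$ and using $\lambda\le1$, we get $|\Pi|\le C\beta g^3$.
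\end{proof}

\section{Proof of Lemma \ref{lem:comp}, by positivity}

We need one estimate on simple random walk. It is essentially \cite[Lemma 4]{BHK18}, and we prove it without the Edgeworth expansion used there.

\begin{lem}\label{lem:rho}
Let $d>2$, and let $\rho$ be symmetric, with $\sum_y\rho(y)=0$ and $|\rho(y)|\le\br y^{-d-4}$. Then $|\rho*\Grw|\le Ch$.
\end{lem}

\begin{proof}
The function $\Grw$ is harmonic off the origin, and differences of harmonic functions are harmonic. Starting from (A), three applications of (B), with $R=|x|/2$ and $|x|$ large, give
\begin{equation}\label{eq:third}
|\nabla_i\nabla_j\nabla_k\Grw|\le Ch.
\end{equation}
Since $\rho*\Grw$ is bounded, it suffices to prove the lemma at a point $x$ with $|x|\ge2$. Fix such an $x$. As $\rho$ is symmetric and has sum zero,
\[
(\rho*\Grw)(x)=\sum_y\rho(y)H(y),\qquad
H(y)=\frac1{|\Sigma|}\sum_{\sigma\in\Sigma}\Grw(x-\sigma y)-\Grw(x).
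\]

Consider first the ball $|y|\le|x|/2$. There, by \eqref{eq:third}, all third differences of $H$ are bounded by $M=Ch(x)$. We have $H(0)=0$, and $H(\pm e_i)=0$ because $\Grw$ is harmonic at $x$. Hence
\[
\nabla_iH(0)=0,\qquad\nabla_i\nabla_iH(-e_i)=0.
\]
Also, since $H$ is even in the $i$th coordinate,
\[
\nabla_i\nabla_jH(-e_i)=-\nabla_i\nabla_jH(0)\qquad(j\ne i).
\]
A second difference changes by at most $M$ between $-e_i$ and $0$, so all second differences of $H$ at $0$ are bounded by $M$. Summing three times along shortest paths from $0$, we get in turn
\[
|\nabla_i\nabla_jH(y)|\le M\br y,\qquad
|\nabla_iH(y)|\le M\br y^2,\qquad
|H(y)|\le M\br y^3.
\]
The ball therefore contributes at most $M\sum_yh(y)\le Ch(x)$.

Outside the ball, $|\rho(y)|\le8\br x^{-3}h(y)$. Undoing the average over $\Sigma$ and using (A) and \eqref{eq:conv}, we see that these $y$ contribute at most
\[
8\br x^{-3}\sum_yh(y)\big[\Grw(x-y)+\Grw(x)\big]\le C\br x^{-3}g(x)=Ch(x).\qedhere
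\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:comp}]
Put $\chi=\sum_xG(x)$, $m=\sum_x\Pi(x)$ and $\rho=\Pi-mp$. Summing the equation for $G$ over $\Z^d$ gives $\chi=1+(t+m)\chi$. So $\chi>0$ and $t+m=1-\chi^{-1}$, and the equation becomes
\[
(\delta_0-p)*G=\delta_0+\rho*G-\chi^{-1}p*G.
\]
Convolve with $\Grw$. This is legitimate, and associative, because $\Grw$ is bounded and all the other functions are summable. With $E=\rho*\Grw$ we get
\begin{equation}\label{eq:main}
G=\Grw+E*G-\chi^{-1}\Grw*p*G.
\end{equation}
The function $\rho$ is symmetric, has sum zero and satisfies $|\rho(y)|\le C\varepsilon\br y^{-d-4}$, so $|E|\le C\varepsilon h$ by Lemma \ref{lem:rho}. Since $G\ge0$, we may drop the last term of \eqref{eq:main}. By (A) and \eqref{eq:conv},
\[
G\le\Grw+|E|*G\le\Grw+C\varepsilon\,h*g\le(1+C\varepsilon)\Grw.\qedhere
\]
\end{proof}

\subsection*{Remarks}

\noindent 1) The term we dropped vanishes at the critical point. Indeed, \eqref{eq:concat} gives $c_{n+k}\le c_nc_k$, so $c_n\ge\lambda_c^{-n}$ by Fekete's lemma, and $\chi(\lambda)\to\infty$ as $\lambda\uparrow\lambda_c$. Meanwhile $\Grw*p*\Gs_\lambda$ stays bounded, by the theorem and because $\Grw\in\ell^2$ for $d>4$. Let $\lambda\uparrow\lambda_c$ in \eqref{eq:main} along a sequence for which $E$ converges pointwise, and call the limit $E_c$. By dominated convergence,
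\begin{equation}\label{eq:crit}
\Gs_{\lambda_c}=\Grw+E_c*\Gs_{\lambda_c},\qquad|E_c|\le C\beta h.
\end{equation}
Hence $|\Gs_{\lambda_c}-\Grw|\le C\beta\Grw$, which is the two-sided bound of \cite{BHK18}.

\medskip\noindent 2) The leading asymptotics, proved in \cite{S22}, also follow from \eqref{eq:crit}. Take $\beta$ so small that $\|E_c\|_1<1$, and put
\[
r=\Gs_{\lambda_c}/\Grw,\qquad A=\Big(1-\sum_yE_c(y)\Big)^{-1}=1+O(\beta).
\]
By \eqref{eq:conv} with $a=d+\frac12$, the terms with $|y|>\sqrt{|x|}$ in $\sum_yE_c(y)\Gs_{\lambda_c}(x-y)$ contribute $O(|x|^{-1/4}g(x))$. For the other $y$, (A) gives $\Grw(x-y)/\Grw(x)\to1$ uniformly as $|x|\to\infty$. Thus
\[
r(x)-A=\sum_{|y|\le\sqrt{|x|}}E_c(y)\big(r(x-y)-A\big)+o(1).
\]
The finite number $L=\limsup_{|x|\to\infty}|r(x)-A|$ therefore satisfies $L\le\|E_c\|_1L$. So $L=0$, that is, $\Gs_{\lambda_c}(x)\sim A\,\Grw(x)$.

\medskip\noindent 3) Lemma \ref{lem:comp} is not a deconvolution theorem. It assumes that a non-negative summable solution exists, and it only improves a bound that this solution already satisfies. The WSAW supplies the solution and the bootstrap supplies the bound, which is why no more is needed.

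\end{document}
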